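\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[breakable]{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtcolorbox{algobox}[1]{breakable,colback=white,colframe=black,boxrule=0.6pt,
  sharp corners,colbacktitle=gray!8,coltitle=black,fonttitle=\bfseries,title={#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}

\title{Classical simulation of Hidden Code Sampling\\ and of weak coherent errors}
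\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hidden Code Sampling is a recent proposal for efficiently verifiable quantum advantage. A prover applies coherent errors to a code state, and a verifier runs two tests on the measurement outcomes. Soundness rests on the conjecture that no efficient classical prover passes both. We disprove this conjecture in two regimes. First, if every rotation angle is at most $1/400$, we sample the honest distribution in classical polynomial time to any inverse-polynomial total variation error, so no test whatsoever is sound. This range contains all angles for which the proposal's decoding guarantee was proved. Second, for arbitrary angles, we pass both tests in polynomial time whenever the honest prover does and the verifier's tolerance is $\Omega(1/\log n)$. The first result comes from a general polynomial-time sampler. It handles weak, possibly noncommuting coherent errors on any low-density parity-check stabilizer code of superlogarithmic distance, as well as evolution of any product state for a small constant time on any bounded-degree graph. It needs no incoherent noise and no unproved assumption. We also show that exact sampling remains hard at the same angles.
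\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A convincing demonstration of quantum advantage should be easy to check on a classical computer. Deshpande, Fefferman, Ghosh, Gullans and Hangleiter~\cite{DFGGH} proposed to achieve this with error correction. In their protocol, Hidden Code Sampling, the prover Bob prepares a code state on $n$ qubits, applies local coherent rotations, and measures. The verifier Alice runs two tests. \emph{PeakVerification} checks that the logical outcome agrees with the prediction of a decoder for her private code. \emph{MeanTest} checks, to a tolerance $\tau$, the mean of every stabilizer parity of weight at most a constant $W$.

The central claim of the proposal is a conjecture: no polynomial-time classical algorithm passes both tests~\cite[Section~5]{DFGGH}. It is supported by the hardness of exact simulation, by the failure of several Pauli spoofers, and by query lower bounds in oracle models. The authors observe that very weak rotations might be easier to simulate, and leave this to future work. The question matters because their proofs of a decoding threshold and of a MeanTest gap both require small constant angles.

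\subsection{Our contributions}

We give two classical attacks on the square-torus construction of~\cite{DFGGH}. Both work for every choice of angles in the stated range, and neither uses Alice's private code.

\begin{itemize}
\item \textbf{Small constant angles, arbitrary tests.} If all angles are at most $1/400$ in absolute value, Bob's full output distribution can be sampled in polynomial time to any inverse-polynomial total variation error (Theorem~\ref{thm:torus}). No choice of $W$, $\tau$, private code or additional test restores soundness. For comparison, the threshold proof in~\cite{DFGGH} covers only angles below $10^{-5}$.
\item \textbf{Arbitrary angles, the two proposed tests.} A classical prover passes MeanTest, and passes PeakVerification at least as often as honest Bob, in time $2^{O(W^2/\tau)}\poly(n)$ per sample (Theorem~\ref{thm:spoof}). This is polynomial when $\tau=\Omega(1/\log n)$.
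\end{itemize}

A sound instantiation must therefore use both an angle above $1/400$ and a tolerance asymptotically below $1/\log n$. We do not settle that remaining case.

\paragraph{Technical contributions.}
Our main tool is a general sampler for circuits of weak Pauli rotations (Theorem~\ref{thm:main}). It runs in polynomial time when the interaction graph has bounded degree and the total angle in the neighborhood of each rotation is a constant below $1/(2e)$. The rotations need not commute, and the graph need not be a lattice. It applies to coherent errors on low-density parity-check (LDPC) stabilizer codes (Corollary~\ref{cor:ldpc}) and to short-time Hamiltonian dynamics (Corollary~\ref{cor:dynamics}).

The difficulty is that a typical syndrome has a constant density of violated checks. Its amplitude vanishes when the rotations are switched off, so the logarithm of the amplitude cannot be expanded around that point. We avoid logarithms altogether. We write down polynomially many linear equations obeyed by the amplitudes of slightly modified circuits, and take their least-norm solution. An antisymmetrization argument shows that any two solutions of small norm give almost the same amplitude \emph{ratio}. Unitarity shows that the true solution has small norm on average over the outcome.

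This averaging is essential. We prove that exact sampling is hard at every constant angle bound, unless the polynomial hierarchy collapses (Proposition~\ref{prop:hard}). At small angles, \cite{DFGGH} proved hardness only for computing probabilities.

\paragraph{Our work in context.}
Known rigorous polynomial-time samplers for coherent errors on surface codes use free fermions. They cover single-qubit $Z$ rotations~\cite{BEKP,VB}, and recently nearest-neighbor $ZZ$ crosstalk alone~\cite{DKK}. For the combination of the two, Darmawan, Kolesnyk and K\"onig prove hardness at multiplicative error~\cite{DKK}, while tensor-network studies such as~\cite{BA} give numerical evidence of an easy phase without a priori error bounds. Shallow two-dimensional circuits can be sampled efficiently \emph{if} measurement-induced entanglement is short ranged~\cite{Napp,BGLS}. Our sampler needs no such hypothesis.

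For weak gates or short times, expansion methods estimate expectation values and return amplitudes~\cite{BGM,WA,MM}. Single output probabilities of shallow circuits can now be estimated to additive error in polynomial time~\cite{CGNRT}. Neither result gives a sampler. Existing samplers use some further property, such as an inverse-polynomial peak~\cite{BGLpeak}, incoherent noise~\cite{NRYZG}, or inputs tilted toward the axis of diagonal gates~\cite{AGJTV}. A very recent sampler for Hamiltonian dynamics covers noiseless product inputs whose single-site outcome probabilities are bounded away from zero~\cite{LR}. A syndrome distribution has none of these properties. To our knowledge, Theorem~\ref{thm:main} is the first unconditional polynomial-time sampler for general local coherent errors of constant strength, even on the toric code.

We borrow several ideas. The reduction from sampling to amplitude ratios is the gate-by-gate method of Bravyi, Gosset and Liu~\cite{BGL}. Exploring a cluster in two copies of a system is in the spirit of disagreement percolation~\cite{vdBM}. Moitra~\cite{Moitra} turned such a coupling argument into a linear program for marginal probabilities, and our least-squares problem plays the same role for complex amplitudes. The second attack combines randomly shifted cuts~\cite{Baker} with spoofing by cutting a circuit~\cite{Gao}. Its new ingredient is a monotone coupling that handles the hidden decoder.

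\paragraph{Organization.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:sampler} constructs the general sampler, and Section~\ref{sec:torus} applies it to Hidden Code Sampling. Section~\ref{sec:spoof} treats arbitrary angles. Section~\ref{sec:discussion} lists what remains open.

\section{Notations and conventions}
\label{sec:notation}

We write $[m]=\{1,\dots,m\}$ and $\TV$ for total variation distance. For $v\in\F_2^n$, the operators $X^v$ and $Z^v$ act on the support of $v$. A Pauli operator \emph{flips} a check if the two anticommute.

\subsection{Hidden Code Sampling}

We recall the construction of~\cite[Section~4]{DFGGH}.

\begin{definition}[Honest Bob]
Place $n=2L^2$ qubits on the edges of an $L\times L$ square torus. Let $C_Z$ be its cycle code, so that $C_Z^\perp$ is the space of cuts, and let $\ket{C_Z}$ be the uniform superposition over $C_Z$. Bob applies $e^{i\alpha_pZ_p}$ to each qubit $p$. He applies a controlled phase of angle $\theta_{pq}$ to each pair of edges sharing a vertex or a face; each qubit lies in eight such pairs. He then measures in the $X$ basis and reports $x\in\F_2^n$.
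\end{definition}

We call $\alpha_p$ and $\theta_{pq}$ the \emph{physical angles}. Up to a phase, Bob's unitary is
\begin{equation}
 U=\prod_pe^{i\beta_pZ_p}\prod_{\{p,q\}}e^{i\gamma_{pq}Z_pZ_q},
 \qquad \gamma_{pq}=\frac{\theta_{pq}}4,\qquad \beta_p=\alpha_p-\sum_q\gamma_{pq}.
 \label{eq:bob}
\end{equation}
The \emph{face bit} $y_f(x)$ is the parity of $x$ on the four edges of the face $f$. The possible strings $y(x)$ are exactly those of even weight, because each edge borders two faces and the dual graph is connected.

\begin{definition}[Alice's tests]
\label{def:tests}
Alice receives $M=\poly(n)$ strings.
\begin{itemize}
\item \textbf{MeanTest.} For every $z\in\mathcal S_W=\{z\in C_Z:0<|z|\le W\}$, the empirical mean of $(-1)^{z\cdot x}$ must be within $\tau$ of the honest mean $\mu(z)$.
\item \textbf{PeakVerification.} Alice's private code groups the faces into blocks and retains some of the blocks. In each retained block, the syndrome determines the face bits up to complementation. The decoder picks the lighter of the two patterns, with a fixed rule for ties. A string passes if this is the true pattern in every retained block.
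\end{itemize}
\end{definition}

\subsection{Weak circuits}

\begin{definition}[Terms and strengths]
The \emph{terms} $P_1,\dots,P_m$ are nonidentity Hermitian Pauli operators on $n$ qubits. A circuit is a product
\[
 V=e^{i\vartheta_TP_{j_T}}\cdots e^{i\vartheta_1P_{j_1}}
\]
in which each term occurs one or more times. Each term has a \emph{strength}, a positive rational $\eta_j\ge\sum_{t:j_t=j}|\vartheta_t|$. For $A\subseteq[m]$ we put $\eta(A)=\prod_{j\in A}\eta_j$.
\end{definition}

We apply $V$ to a state $\ket\phi$ and measure in an orthonormal basis $\{\ket x\}$. There are two settings, each with an adjacency relation $\sim$ on the terms.

\begin{definition}[Product instance]
The state $\ket\phi$ is a product of single-qubit states, and $\{\ket x\}$ is the computational basis. We set $j\sim k$ if the supports of $P_j$ and $P_k$ meet.
\end{definition}

\begin{definition}[Stabilizer instance]
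The state $\ket\phi$ is a stabilizer state, and $\{\ket x\}$ is the joint eigenbasis of its full stabilizer group. An outcome is stored as a Pauli operator $E$ with $\ket x=E\ket\phi$. Some stabilizers of $\ket\phi$ are designated as \emph{checks}. We set $j\sim k$ if $j=k$, if $P_j$ and $P_k$ anticommute, or if they flip a common check.

The instance is \emph{$r$-protected} if every product of at most $r$ terms that commutes with all checks has $\ket\phi$ as an eigenvector.
\end{definition}

For example, suppose the checks define a code of distance $d$ and the terms have weight at most $w$. Then the instance is $r$-protected whenever $wr<d$, and an outcome consists of the syndrome together with the logical outcomes.

In both settings a Pauli operator $P$ permutes the basis up to phases, and we write $Px$ for the image of $x$. The two relevant parameters are
\begin{equation}
 \Delta=\max_j|\{k:k\sim j\}|,\qquad \lambda=\max_j\sum_{k\sim j}\eta_k .
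\end{equation}
Both include the case $k=j$.

\subsection{Finite differences}

For a function $f$ on subsets of $[m]$ and disjoint sets $A,F$, define
\[
 \nabla_Af(F)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}f(F\cup B).
\]
For disjoint sets $S,R$ and any $j\in R$, we have
\begin{align}
 \nabla_Sf(R)&=\nabla_Sf(R\setminus\{j\})+\nabla_{S\cup\{j\}}f(R\setminus\{j\}),\label{eq:split}\\
 \nabla_S(fg)(R)&=\sum_{A\subseteq S}\nabla_Af(R)\;\nabla_{S\setminus A}\,g(R\cup A).\label{eq:leibniz}
\end{align}
The first identity follows from the definition. The second follows by applying $f_1g_1-f_0g_0=(f_1-f_0)g_1+f_0(g_1-g_0)$ once for each element of $S$.

\section{Classical sampling based on local linear constraints}
\label{sec:sampler}

This section proves the following result.

\begin{theorem}[Sampling weak circuits]
\label{thm:main}
Let $r\ge1$ be an integer and let $0<\xi<1$. For every product instance and every $r$-protected stabilizer instance, a classical algorithm samples from a distribution within total variation distance
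\[
 4T(2e\lambda)^r+\xi
\]
of $|\bra xV\ket\phi|^2$. Its running time is $(2\Delta)^{O(r)}$ times a polynomial in the input length and $\log(1/\xi)$.
\end{theorem}

For fixed $\Delta$ and fixed $\lambda<1/(2e)$, error $\delta$ requires only $r=O(\log(T/\delta))$. The time is then polynomial in the input length and $1/\delta$. The parameter $\xi$ accounts for rounding, which we treat in Appendix~\ref{app:precision}. Until then, arithmetic is exact.

\subsection{Reducing sampling to amplitude ratios}
\label{sec:ratios}

We follow the gate-by-gate method~\cite{BGL}. Let $\ket{\phi_t}$ be the state after $t$ rotations, and let $p_t(x)=|\langle x|\phi_t\rangle|^2$. When $p_{t-1}(x)>0$, define
\begin{equation}
 \rho_t(x)=\frac{\bra xP_{j_t}\ket{\phi_{t-1}}}{\langle x|\phi_{t-1}\rangle}.
 \qquad\text{Also put}\qquad
 g_\vartheta(\rho)=\frac{|\cos\vartheta+i\rho\sin\vartheta|^2}{1+|\rho|^2}.
\end{equation}

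\begin{algobox}{The sampler}
Draw $x$ from $p_0$, which is a product distribution or a point mass. For $t=1,\dots,T$:
\begin{enumerate}
\item Compute an estimate $\widehat\rho_t(x)$ of $\rho_t(x)$.
\item Keep $x$ with probability $g_{\vartheta_t}(\widehat\rho_t(x))$. Otherwise replace it by $P_{j_t}x$.
\end{enumerate}
Output $x$.
\end{algobox}

\begin{lemma}
\label{lem:bgl}
The output distribution $\widehat p_T$ satisfies
\[
 \TV(\widehat p_T,p_T)\le\sum_{t=1}^T\E_{x\sim p_{t-1}}\bigl|\widehat\rho_t(x)-\rho_t(x)\bigr|.
\]
\end{lemma}

\begin{proof}
We first check that the update with exact ratios maps $p_{t-1}$ to $p_t$. Put $x'=P_{j_t}x$. If $x'=x$, neither the rotation nor the update changes the probability of $x$. Otherwise the rotation preserves the total probability of $\{x,x'\}$. When $p_{t-1}(x)>0$, this total is $p_{t-1}(x)(1+|\rho_t(x)|^2)$, and hence
\[
 g_{\vartheta_t}(\rho_t(x))=\frac{p_t(x)}{p_t(x)+p_t(x')}.
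\]
So the update resamples from $p_t$ within the pair, as required.

Next, $g_\vartheta(\rho)$ is the probability of a fixed measurement outcome on the qubit state proportional to $\ket0+\rho\ket1$. The trace distance between two such states gives
\[
 |g_\vartheta(\rho)-g_\vartheta(\rho')|\le\frac{|\rho-\rho'|}{\sqrt{(1+|\rho|^2)(1+|\rho'|^2)}}\le|\rho-\rho'|.
\]
Thus the approximate update, applied to $p_{t-1}$, gives a distribution within $\E_{x\sim p_{t-1}}|\widehat\rho_t-\rho_t|$ of $p_t$. Stochastic maps do not increase $\TV$, so these errors add.
\end{proof}

\subsection{Finding the linear constraints}

Fix a step $t$ and write $P=P_{j_t}$. For $F\subseteq[m]$, let $V(F)$ consist of those among the first $t-1$ rotations whose terms lie in $F$, in their original order. A \emph{table} is a pair $u=(u^0,u^1)$ of complex functions on subsets of $[m]$. The \emph{true table} of an outcome $x$ is
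\begin{equation}
 \psi_x^b(F)=\bra xP^bV(F)\ket\phi,\qquad b\in\{0,1\}.
\end{equation}
The ratio we want is $\rho_t(x)=\psi^1_x([m])/\psi^0_x([m])$.

\paragraph{Intuition about the constraints.}
Suppose we switch off a ring of terms around $P$. The amplitude then splits into an inner factor, which we can compute, and an outer factor, which we cannot. The outer factor is a single number, whichever inner terms are on. Each ring thus gives many linear equations at the price of one new unknown. Different rings involve common entries of the table, which ties their equations together.

\begin{definition}[Clusters]
Add a root vertex $o$ to the adjacency graph, joined to every $k$ with $k\sim j_t$. A set $S\subseteq[m]$ is a \emph{cluster} if $S\cup\{o\}$ is connected. Its boundary $\partial S$ is the set of terms outside $S$ that are adjacent to $S\cup\{o\}$.
\end{definition}

A standard tree count, recalled in Appendix~\ref{app:count}, gives
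\begin{equation}
 \sum_{\text{clusters }S,\ |S|=s}\eta(S)\le(e\lambda)^s,
 \qquad
 |\{\text{clusters }S:|S|=s\}|\le(e\Delta)^s.
 \label{eq:count}
\end{equation}

\begin{lemma}[Factorization]
\label{lem:factor}
Let $S$ be a cluster with $|S|<r$, and let $R=[m]\setminus(S\cup\partial S)$. Given $x$, one can compute numbers $a_S^b(A)$ such that, for some scalar $c$,
\[
 \psi_x^b(R\cup A)=c\,a_S^b(A)\qquad\text{for all }b\in\{0,1\}\text{ and }A\subseteq S.
\]
The computation takes $2^{O(r)}$ times polynomial time.
\end{lemma}

\begin{proof}
Call $P$ and the terms in $S$ the \emph{inner} operators. There are at most $r$ of them, and each commutes with every term in $R$. Therefore
\[
 \psi^b_x(R\cup A)=\bra xP^bV(A)\ket\chi,\qquad\text{where }\ket\chi=V(R)\ket\phi.
\]
Up to phases, the inner operators generate at most $2^r$ Pauli operators $Q$. Multiplying out one rotation at a time, we compute an expansion $P^bV(A)=\sum_Q\kappa^b_Q(A)\,Q$.

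\emph{Product instances.} Let $I$ be the union of the supports of the inner operators. Then $V(R)$ acts outside $I$. We take $a_S^b(A)=\sum_Q\kappa_Q^b(A)\bra{x_I}Q\ket{\phi_I}$, and $c$ is the amplitude on the other qubits.

\emph{Stabilizer instances.} Call a check \emph{near} if some inner operator flips it. No term in $R$ flips a near check, so the near checks stabilize $\ket\chi$. Hence $\bra xQ\ket\chi=0$ unless $Q$ flips exactly those near checks that have eigenvalue $-1$ on $\ket x$. Call such a $Q$ \emph{consistent}. If there is none, take $a_S=0$.

Otherwise fix a consistent $Q_0$. For any consistent $Q$, the operator $Q_0^\dagger Q$ commutes with every check, near or not. Up to a phase it is a product of at most $r$ terms. By $r$-protection, $Q_0^\dagger Q\ket\phi=\omega_Q\ket\phi$, and the phase $\omega_Q$ is computable from the stabilizer generators. Since $Q_0^\dagger Q$ commutes with $V(R)$, we get $Q\ket\chi=\omega_QQ_0\ket\chi$. The claim holds with
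\[
 a_S^b(A)=\sum_{Q\text{ consistent}}\kappa_Q^b(A)\,\omega_Q,\qquad c=\bra xQ_0\ket\chi.\qedhere
\]
\end{proof}

\paragraph{The exploration tree.}
We organize the clusters in a binary tree that does not depend on $x$. A node is a pair $(S,D)$, where $S$ is a cluster and $D\subseteq\partial S$ is a set of deleted terms. We always write $R=[m]\setminus(S\cup D)$ for the remaining terms. The tree starts at $(\emptyset,\emptyset)$.
\begin{itemize}
\item If $|S|=r$, the node is a \emph{long leaf}.
\item If $|S|<r$ and $D=\partial S$, the node is a \emph{closed leaf}.
\item Otherwise, let $j$ be the least element of $\partial S\setminus D$. The two children are $(S,D\cup\{j\})$ and $(S\cup\{j\},D)$.
\end{itemize}
Distinct leaves have distinct sets $S$, since where their paths separate, one adds $j$ to $S$ and the other deletes it. Applying~\eqref{eq:split} at every internal node gives, for every function $f$,
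\begin{equation}
 f([m])=\sum_{\text{leaves}}\nabla_Sf(R).
 \label{eq:tree}
\end{equation}

\begin{definition}[Admissible tables]
A table $u$ is \emph{admissible for $x$} if for every closed leaf there is a scalar $c_S$ such that $u^b(R\cup A)=c_S\,a_S^b(A)$ for all $b$ and all $A\subseteq S$.
\end{definition}

The admissible tables form a linear space. By Lemma~\ref{lem:factor}, it contains $\psi_x$.

\subsection{Estimating the ratio by least squares}

The closed leaves gave the constraints. The long leaves give the objective, a positive semidefinite quadratic form that does not depend on $x$:
\begin{equation}
 \cN(u)=\sum_{\text{long leaves}}\eta(S)\sum_{A\subseteq S}\;\sum_{b\in\{0,1\}}
 \left(\frac{|\nabla_Au^b(R)|^2}{\eta(A)^2}
 +\frac{|\nabla_{S\setminus A}\,u^b(R\cup A)|^2}{\eta(S\setminus A)^2}\right).
 \label{eq:norm}
\end{equation}

\begin{algobox}{The ratio estimator}
\begin{enumerate}
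\item Build the exploration tree, and compute $a_S$ at each closed leaf.
\item Minimize $\cN(u)$ over all tables $u$ that are admissible for $x$ and satisfy $u^0([m])=1$.
\item Return $\widehat\rho_t(x)=u^1([m])$. If no such table exists, return $0$.
\end{enumerate}
\end{algobox}

The minimization involves only the entries at $[m]$ and at the sets $R\cup A$ with $A\subseteq S$ for some leaf. A set that arises from several leaves is one and the same unknown. By~\eqref{eq:count} there are at most $2(e\Delta)^r$ leaves, each at depth at most $(r+1)\Delta$. So Step~2 is a least-squares problem with $O((2e\Delta)^r)$ unknowns and linear constraints.

The analysis has two parts. The first shows that admissible tables of small norm nearly agree on the ratio.

\begin{lemma}[Two-copy bound]
\label{lem:twocopy}
If $u$ and $v$ are admissible for the same outcome, then
\[
 \bigl|u^1([m])\,v^0([m])-u^0([m])\,v^1([m])\bigr|\le\sqrt{\cN(u)\,\cN(v)}.
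\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:tree} to $f=u^1v^0-u^0v^1$. At a closed leaf, and for each $A\subseteq S$, the values of $(u^0,u^1)$ and $(v^0,v^1)$ at $R\cup A$ are both multiples of $(a^0_S(A),a^1_S(A))$. Hence $f(R\cup A)=0$, and the leaf contributes nothing. For the long leaves, \eqref{eq:leibniz} and $\eta(S)=\eta(A)\eta(S\setminus A)$ give
\[
 |f([m])|\le\sum_{\text{long leaves}}\eta(S)\sum_{A\subseteq S}\sum_{b}
 \frac{|\nabla_Au^b(R)|}{\eta(A)}\cdot
 \frac{|\nabla_{S\setminus A}\,v^{1-b}(R\cup A)|}{\eta(S\setminus A)}.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The second part shows that the true tables have small total norm.

\begin{lemma}[Total norm]
\label{lem:norm}
We have $\sum_x\cN(\psi_x)\le4(2e\lambda)^r$.
\end{lemma}

\begin{proof}
Let $A$ and $F$ be disjoint. In $V(F\cup A)$, multiply every angle of each term $j\in A$ by a parameter $s_j\in[0,1]$. Then $\nabla_AV(F)$ is the integral over $[0,1]^A$ of the mixed derivative $\prod_{j\in A}\partial/\partial s_j$ of this circuit. By the product rule, the derivative is a sum over all ways of choosing one rotation of each term $j\in A$. Each summand is a unitary times the product of the chosen angles. Therefore $\|\nabla_AV(F)\|\le\eta(A)$.

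Since $\{\ket x\}$ is an orthonormal basis,
\[
 \sum_x|\nabla_A\psi_x^b(F)|^2=\bigl\|P^b\,\nabla_AV(F)\ket\phi\bigr\|^2\le\eta(A)^2.
\]
So each fraction in~\eqref{eq:norm} sums over $x$ to at most one. A long leaf has $4\cdot2^r$ such fractions. Distinct long leaves are distinct clusters of size $r$, so~\eqref{eq:count} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_{t-1}(x)=|\psi^0_x([m])|^2$ be positive. The table $v=\psi_x/\psi_x^0([m])$ is feasible in Step~2, and $v^1([m])=\rho_t(x)$. The minimizer $u$ therefore has $\cN(u)\le\cN(v)$. Lemma~\ref{lem:twocopy} gives
\[
 |\widehat\rho_t(x)-\rho_t(x)|\le\cN(v)=\frac{\cN(\psi_x)}{p_{t-1}(x)}.
\]
The denominator can be exponentially small, but it cancels in the expectation. By Lemma~\ref{lem:norm},
\[
 \E_{x\sim p_{t-1}}|\widehat\rho_t(x)-\rho_t(x)|\le\sum_x\cN(\psi_x)\le4(2e\lambda)^r.
\]
Lemma~\ref{lem:bgl} now bounds the error by $4T(2e\lambda)^r$. The algorithm solves $T$ least-squares problems, each of size $(2\Delta)^{O(r)}$. Appendix~\ref{app:precision} bounds the bit complexity and the rounding error.
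\end{proof}

\subsection{Applying the sampler to codes and to dynamics}

\begin{corollary}[Coherent errors on LDPC codes]
\label{cor:ldpc}
Fix $w$. Suppose that all checks of a stabilizer code and all terms have weight at most $w$, and that each qubit lies in at most $w$ checks and $w$ terms. Let every strength be at most $1/(22w^4)$, and let $\ket\phi$ be a stabilizer state in the code. If the distance exceeds $w\lceil\log_2(8T/\delta)\rceil$, then the syndrome and logical outcomes of $V\ket\phi$ can be jointly sampled to error $\delta$ in time $\poly(n,T,1/\delta)$.
\end{corollary}

\begin{proof}
A term overlaps at most $w^2$ terms and $w^2$ checks, and a check overlaps at most $w^2$ terms. So $\Delta\le2w^4$ and $2e\lambda\le4e/22<1/2$. Take $r=\lceil\log_2(8T/\delta)\rceil$ and $\xi=\delta/2$.
\end{proof}

\begin{corollary}[Short-time dynamics]
\label{cor:dynamics}
Fix $\Delta$ and a rational time $0<t<1/(2e\Delta)$. Let $H=\sum_{j=1}^mh_jP_j$, where $|h_j|\le1$ and each term overlaps at most $\Delta$ terms, itself included. For every product state $\ket\phi$, the computational-basis distribution of $e^{-iHt}\ket\phi$ can be sampled to error $\delta$ in time $\poly(n,1/\delta)$.
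\end{corollary}

\begin{proof}
The first-order product formula with $N=\lceil2m^2t^2/\delta\rceil$ steps has operator-norm error at most $m^2t^2/N\le\delta/2$. Whatever $N$ is, we may take $\eta_j=t$, so $\lambda\le\Delta t<1/(2e)$. Apply Theorem~\ref{thm:main} with $T=mN$, noting that $m\le\Delta n$.
\end{proof}

\section{Instantiating the sampler on the square torus}
\label{sec:torus}

We now return to Hidden Code Sampling. Table~\ref{tab:summary} summarizes the results of this section and the next.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Physical angles & Task & Classical complexity & Reference\\
\midrule
At most $1/400$ & Sample to error $1/\poly(n)$ & Polynomial & Theorem~\ref{thm:torus}\\
At most $1/400$ & Match honest Bob on any test & Polynomial & Corollary~\ref{cor:unsound}\\
Any constant bound & Sample exactly & Hard unless $\mathsf{PH}$ collapses & Proposition~\ref{prop:hard}\\
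Arbitrary & Match honest Bob on the two tests & $2^{O(W^2/\tau)}\poly(n)$ & Theorem~\ref{thm:spoof}\\
\bottomrule
\end{tabular}
\caption{Results for the square-torus construction.}
\label{tab:summary}
\end{table}

\subsection{Simulating honest Bob}

\begin{theorem}[Simulation at constant angles]
\label{thm:torus}
Suppose all physical angles have absolute value at most $1/400$. For all sufficiently large $L$ and every $\delta\in[e^{-L/30},1)$, a classical algorithm samples honest Bob's output to total variation error $\delta$ in time $\poly(n,1/\delta)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Forming a stabilizer instance.}
Take $\ket\phi=\ket{C_Z}$, with the face $X$ operators as checks. The terms are the $T=5n$ operators $Z_p$ and $Z_pZ_q$ in~\eqref{eq:bob}. Every outcome that occurs, in the true experiment or in the sampler, has the form $Z^v\ket{C_Z}$. In the $X$ basis, this state is the uniform superposition over $v+C_Z^\perp$. So Bob's string is distributed as $v$ plus an independent uniformly random cut, and it suffices to sample the outcome.

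\textbf{Step 2: Bounding the parameters.}
Put $\eta=1/400$. By~\eqref{eq:bob}, we may give strength $3\eta$ to each $Z_p$ and strength $\eta/4$ to each $Z_pZ_q$. A face is flipped by four one-qubit terms. Each of its four edges has eight partners, three of them on the same face, so it is flipped by $20$ two-qubit terms. These $24$ terms have total strength $12\eta+5\eta=17\eta$. All terms commute, and each flips two or four faces. Hence
\[
 \Delta\le96,\qquad\lambda\le68\eta=0.17,\qquad2e\lambda<0.925<e^{-1/13}.
\]

\textbf{Step 3: Checking protection.}
Take $r=\lceil13\ln(40n/\delta)\rceil$ and $\xi=\delta/2$, so that $4T(2e\lambda)^r+\xi\le\delta$. Since $\delta\ge e^{-L/30}$, we have $2r<L$ for large $L$. A product of at most $r$ terms is $Z^v$ with $|v|<L$. If it commutes with all face checks, then $v$ is a cycle of the dual lattice that is too short to wind around the torus. Thus $v$ is a cut, and $Z^v$ stabilizes $\ket{C_Z}$. The instance is $r$-protected, and Theorem~\ref{thm:main} applies.
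\end{proof}

\begin{corollary}[No test is sound]
\label{cor:unsound}
Consider any verifier who chooses physical angles of absolute value at most $1/400$ and receives $M=\poly(n)$ samples. She may hold secrets and have unlimited computing power. For every constant $a$, some polynomial-time classical prover has acceptance probability within $n^{-a}$ of honest Bob's, for all large $n$.
\end{corollary}

\begin{proof}
Draw $M$ independent samples using Theorem~\ref{thm:torus} with $\delta=n^{-a}/M$.
\end{proof}

\begin{remark}[The certified regime]
The threshold proof in~\cite[Appendix~C]{DFGGH} requires $|\beta_p|,|\gamma_{pq}|\le2^{-8c_0-4}$, where $c_0\ge2$ bounds the number of rotations per face of a block. The physical angles are then at most $9\cdot2^{-20}<10^{-5}$. So wherever that proof shows that honest Bob passes, a classical prover passes too. This remains true if the off-peak test of~\cite{DFGGH} is added.
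\end{remark}

\subsection{Generalizing to other geometries}

Hyperbolic tilings and other LDPC codes are suggested in~\cite{DFGGH} as alternatives to the torus. Corollary~\ref{cor:ldpc} covers them when the distance is large enough. For diagonal errors, the syndrome alone can be sampled with no condition on the distance. We use the following known reduction (see~\cite[Lemma~2]{DKK}), and prove it in the form we need.

\begin{lemma}
\label{lem:iqp}
Let $C_Z$ be any binary linear code, let $v_1,\dots,v_k\in C_Z$, and let $U=\prod_je^{i\vartheta_jZ^{w_j}}$. Put $\sigma_j=(v_1\cdot w_j,\dots,v_k\cdot w_j)$. If $x$ is the $X$-basis outcome of $U\ket{C_Z}$, then $(v_1\cdot x,\dots,v_k\cdot x)$ is distributed as the computational-basis outcome of
\begin{equation}
 \prod_j\exp\bigl(i(-1)^{c\cdot w_j}\vartheta_jX^{\sigma_j}\bigr)\ket{0^k},
 \label{eq:iqp}
\end{equation}
where $c\in C_Z$ is uniformly random.
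\end{lemma}

\begin{proof}
Write $\Phi(c)=\sum_j\vartheta_j(-1)^{c\cdot w_j}$ and $v(s)=\sum_is_iv_i$. The Fourier coefficient of the first distribution at $a\in\F_2^k$ is
\[
 \bra{C_Z}U^\dagger X^{v(a)}U\ket{C_Z}=\E_{c}\,e^{i\Phi(c)-i\Phi(c+v(a))}.
\]
In the $X$ basis, the state~\eqref{eq:iqp} has amplitudes $2^{-k/2}e^{i\Phi(c+v(s))}$. Its expectation of $Z^a$ is therefore $\E_s\,e^{i\Phi(c+v(s))-i\Phi(c+v(s)+v(a))}$. Averaging over $c$ gives the same coefficient, because $c+v(s)$ is uniform in $C_Z$.
\end{proof}

\begin{corollary}
Fix $d_1$ and $d_2$. In Lemma~\ref{lem:iqp}, suppose each $Z^{w_j}$ flips at most $d_1$ of the checks $X^{v_i}$, each check is flipped by at most $d_2$ terms, and $|\vartheta_j|\le1/(6d_1d_2)$. Then the syndrome can be sampled to any error $\delta$ in time polynomial in the input length and $1/\delta$.
\end{corollary}

\begin{proof}
Draw $c$ and drop the factors with $\sigma_j=0$, which are phases. Then~\eqref{eq:iqp} is a product instance with $\Delta\le d_1d_2$ and $2e\lambda\le e/3<1$.
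\end{proof}

In particular, the face bits of a closed hyperbolic $\{5,4\}$ tiling of any genus can be sampled in polynomial time at small constant angles.

\subsection{Hardness of exact sampling at the same angles}

The dependence on $1/\delta$ in Theorem~\ref{thm:torus} is unlikely to be improvable to a polylogarithmic one for all $\delta$. Appendix~\ref{app:hard} proves the following.

\begin{proposition}
\label{prop:hard}
Fix $0<\eta\le1$. Suppose a classical algorithm samples honest Bob's output to any error $\delta$ in time $\poly(n,\log(1/\delta))$, for all physical angles in $[0,\eta]$. Then the polynomial hierarchy collapses to its third level. In particular, an exact polynomial-time sampler implies this collapse.
\end{proposition}

Thus one family of circuits is both hard to sample exactly and unable to support a sound test. Our results also agree with the other lower bounds of~\cite{DFGGH}. Their bound for reweighted Pauli samples excludes algorithms that modify strings locally, as ours does. Their oracle bounds concern random phase functions with no local structure.

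\section{A classical spoofer for arbitrary angles}
\label{sec:spoof}

At large angles we do not try to sample the honest distribution. We instead exploit two features of the tests. Each MeanTest check depends on few faces, and PeakVerification is monotone in the face bits. We write $y'\le y$ for the coordinatewise order.

\begin{lemma}[Monotonicity]
\label{lem:mono}
For any choice of blocks, if $x$ passes PeakVerification and $y(x')\le y(x)$, then $x'$ passes.
\end{lemma}

\begin{proof}
In a retained block of $b$ faces, the pattern of $x$ has weight at most $b/2$. The pattern of $x'$ is either identical or has weight strictly below $b/2$. In both cases the decoder picks it.
\end{proof}

The spoofer produces an honest face string with a few of its ones erased. Let $3\le\ell\le L$ be an integer.

\begin{algobox}{The patch spoofer (at Bob's end)}
\begin{enumerate}
\item Choose $(a,b)\in\mathbb Z_L^2$ uniformly. For $0\le i<\lfloor L/\ell\rfloor$, \emph{mask} the faces in rows $a+i\ell$ and $a+i\ell+1$, and in columns $b+i\ell$ and $b+i\ell+1$.
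\item Sample the unmasked face bits from their honest joint distribution. Set the masked bits to zero.
\item If the result has odd weight, choose one of its ones uniformly and set it to zero.
\item Output any string $x'$ with these face bits, found by Gaussian elimination.
\end{enumerate}
\end{algobox}

\begin{theorem}[Spoofing at every angle]
\label{thm:spoof}
Let the physical angles be arbitrary, let $W\ge4$ and $0<\tau\le1$, and suppose $\ell=\lceil3W^2/\tau\rceil\le L$. Then:
\begin{enumerate}
\item The patch spoofer can be implemented to error $2^{-n}$ in time $2^{O(\ell)}\poly(n)$.
\item Its output can be coupled to an honest sample so that, for every choice of blocks, it passes PeakVerification whenever the honest sample does.
\item A batch of $M$ independent outputs fails MeanTest with probability at most $2|\mathcal S_W|e^{-M\tau^2/8}$.
\end{enumerate}
\end{theorem}

The last bound is $o(1)$ once $M\ge CW\tau^{-2}\log n$ for a large constant $C$. Hoeffding's inequality gives a sample size of the same order for honest Bob.

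\begin{proof}
\textbf{Running time.}
The unmasked faces form rectangular patches with sides shorter than $2\ell$, separated by strips of width two. Apply Lemma~\ref{lem:iqp} to the boundaries of the unmasked faces, and draw $c$. The faces flipped by any term of~\eqref{eq:bob} lie within three consecutive rows and three consecutive columns. So no rotation in~\eqref{eq:iqp} crosses a strip, and the state is a product over patches.

On a patch of $k$ faces, every prefix of the circuit has amplitudes of the form
\[
 2^{-k}\sum_{s\in\F_2^k}(-1)^{s\cdot y}\prod_j\exp\bigl(\pm i\vartheta_j(-1)^{s\cdot\sigma_j}\bigr).
\]
Each factor in the product involves at most three consecutive rows. Summing row by row therefore takes $2^{O(\ell)}$ operations. This gives exact amplitude ratios, and Lemma~\ref{lem:bgl} gives a sampler for Step~2. Rounding is handled as in Appendix~\ref{app:precision}.

\textbf{PeakVerification.}
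Let $y$ be an honest face string, independent of the mask. We may couple Step~2 to $y$ so that its result $\widetilde y$ is $y$ with the masked bits cleared. Then $y(x')\le\widetilde y\le y$, and Lemma~\ref{lem:mono} applies.

\textbf{MeanTest.}
Fix $y$ and a face $f$. We bound the probability that $y_f(x')\ne y_f$, and may assume $y\ne0$. Each face is masked with probability at most $4/\ell$. So the number $K$ of masked ones satisfies $\E K\le4|y|/\ell$.

Step~3 acts only if $|\widetilde y|$ is odd. Since $|y|$ is even, both $K$ and $|\widetilde y|$ are then at least one, and
\[
 |y|=K+|\widetilde y|\le2K|\widetilde y|.
\]
Given the mask, Step~3 thus clears $f$ with probability at most $1/|\widetilde y|\le2K/|y|$. On average this is at most $8/\ell$. Altogether,
\begin{equation}
 \Pr[y_f(x')\ne y_f]\le\frac{12}{\ell}.
 \label{eq:change}
\end{equation}

Any $z\in\mathcal S_W$ is an edge-disjoint union of simple cycles. These are contractible because $W<L$, and such a cycle of length $h$ encloses at most $h^2/16$ faces. So $z\cdot x$ is a sum of at most $W^2/16$ face bits. By~\eqref{eq:change} and a union bound,
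\[
 \bigl|\E(-1)^{z\cdot x'}-\mu(z)\bigr|\le2\cdot\frac{W^2}{16}\cdot\frac{12}\ell\le\frac\tau2 .
\]
By Hoeffding's inequality, the empirical mean deviates from its expectation by more than $\tau/2$ with probability at most $2e^{-M\tau^2/8}$. A union bound over $\mathcal S_W$ completes the proof.
\end{proof}

\begin{remark}[Constant tolerance]
The MeanTest gaps proved in~\cite{DFGGH} do not shrink with $n$, so a constant $\tau$ rejects the spoofers analyzed there. A constant $\tau$ is also what one needs to accommodate imperfect hardware. Readout errors at rate $\nu$ multiply each face mean by $(1-2\nu)^4$, so a constant uncertainty in $\nu$ shifts any mean of constant size by a constant. By Theorem~\ref{thm:spoof}, the two tests with constant tolerance are asymptotically unsound at every angle.
\end{remark}

\section{Discussion and open problems}
\label{sec:discussion}

\paragraph{The remaining regime.}
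The definition of MeanTest in~\cite{DFGGH} allows $\tau=1/\poly(n)$. Our results leave the soundness conjecture open when such a tolerance is combined with angles above $1/400$. The angles $0.15$ to $0.35$ used in the numerics of~\cite{DFGGH} are covered only by Theorem~\ref{thm:spoof}, which makes no claim about the heuristic off-peak test.

\paragraph{Constants and finite sizes.}
Our results are asymptotic. We have not optimized the constant $1/400$, and near this value the exponent of the running time is large. We therefore do not rule out an advantage at a fixed experimental size. Since the estimator is defined at all angles, it would be useful to learn where it stops converging.

\paragraph{Other codes and errors.}
Corollary~\ref{cor:ldpc} shows that switching to another LDPC code of large distance does not help at sufficiently weak local errors. A protocol can avoid our bound by using checks of growing weight, or errors above our constant. Whether some such choice has both an efficient decoder and a provably sound test is open.

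\appendix

\section{Completing the analysis of the sampler}

\subsection{Counting clusters}
\label{app:count}

We prove~\eqref{eq:count} for $s\ge1$; the case $s=0$ is trivial. A cluster of size $s$ can be labelled by $1,\dots,s$ in $s!$ ways. Give the root the label $0$. Each labelled cluster contains a spanning tree on $\{0,\dots,s\}$, and Cayley's formula gives $(s+1)^{s-1}$ such trees.

Fix a tree, and sum the product of strengths over all assignments of terms to $1,\dots,s$ that respect its edges. Summing from the leaves toward the root, each vertex contributes a factor of at most $\lambda$. Hence
\[
 \sum_{|S|=s}\eta(S)\le\frac{(s+1)^{s-1}}{s!}\lambda^s\le(e\lambda)^s,
\]
where we used $(s+1)^s/s!=\prod_{k=1}^s(1+1/k)^k\le e^s$. Replacing every strength by $1$ gives the second bound.

\subsection{Working with finite precision}
\label{app:precision}

Replace each angle by a nearby one, no larger in absolute value, whose sine and cosine are rational. This is done by rounding the tangent of the half-angle. In a product instance, also replace each input qubit by a nearby unit vector with rational real and imaginary parts. With $O(\log(nT/\xi))$ bits per number, the output state changes by at most $\xi/2$ in norm. The strengths remain valid, so Section~\ref{sec:sampler} applies to the rounded instance.

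For that instance, every $a_S^b(A)$ lies in $\mathbb Q(i)$ and has polynomial bit length. After separating real and imaginary parts, the estimator minimizes a rational positive semidefinite quadratic form over a rational affine space. If the space is nonempty, the minimum is attained, and the minimizers are the solutions of the linear first-order conditions. Gaussian elimination finds one exactly, in time polynomial in the size of the system. No bound on a condition number is needed.

Finally, all biased coins have rational probabilities. They can be implemented with fair bits to total error $\xi/2$.

\section{Exact sampling is hard at small angles}
\label{app:hard}

We prove Proposition~\ref{prop:hard}. Postselection has been used before to amplify weak commuting gates~\cite{FT} and to prepare GHZ states in this setting~\cite{DKK}. We adapt these ideas to Bob's gate set.

A \emph{grid circuit} applies gates $e^{i\beta Z}$ and nearest-neighbor gates $e^{i\gamma ZZ}$ to a square grid of $\ket+$ states, and measures in the $X$ basis. We use two known facts.
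\begin{itemize}
\item The horizontal edges in rows $1,\dots,L-1$ of the torus form a grid whose neighboring pairs are allowed gates. If Bob's unitary is a grid circuit on these qubits, his face bits efficiently determine an exact sample of that circuit~\cite[Appendix~E]{DFGGH}.
\item Grid circuits whose angles are multiples of $\pi/8$ in $[0,\pi)$ are universal under postselection, on events of probability at least $2^{-\poly(n)}$~\cite{BFK,BJS}. Efficient postselected classical simulation of them gives $\mathsf{PostBQP}=\mathsf{PostBPP}$, which collapses the polynomial hierarchy to its third level~\cite{BJS}.
\end{itemize}
It remains to simulate any grid circuit by a postselected grid circuit with small angles. Let $K=\lceil5\pi/\eta\rceil$ and $\gamma_0=\pi/K$.

\paragraph{Step 1: Copying each qubit.}
Replace each qubit by a square of $(2K-1)\times(2K-1)$ sites, and leave the interior idle. Label the perimeter sites alternately as data and mediators, with data at the corners. Apply $e^{i\gamma_0ZZ}$ between consecutive perimeter sites, and postselect each mediator on $\ket-$. A mediator $c$ between data qubits $a$ and $b$ then applies
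\[
 \bra-_c\,e^{i\gamma_0Z_c(Z_a+Z_b)}\ket+_c=i\sin(2\gamma_0)\,\frac{Z_a+Z_b}2 .
\]
There are $4(K-1)$ mediators, an even number. The product of these operators is therefore a nonzero multiple of the projector onto the span of $\ket{0\cdots0}$ and $\ket{1\cdots1}$. This leaves the data in a repetition encoding of $\ket+$.

\paragraph{Step 2: Splitting each gate.}
Adjacent squares have $K$ pairs of facing data qubits. Applying $e^{i\gamma ZZ/K}$ to each pair implements the encoded $e^{i\gamma ZZ}$. Applying $e^{i\beta Z/K}$ to $K$ data qubits of one square implements the encoded $e^{i\beta Z}$. These gates commute with Step~1. The parity of the data outcomes of a square is its encoded $X$ outcome.

\paragraph{Step 3: Bounding the angles and the error.}
Every Pauli angle now lies in $[0,\pi/K]$, and each site has at most four bonds. By~\eqref{eq:bob}, all physical angles lie in $[0,5\pi/K]\subseteq[0,\eta]$. The additional postselection succeeds with probability $2^{-O(n)}$. So a sampler with a suitable error $\delta=2^{-\poly(n)}$ reproduces the postselected output to within $1/100$. By assumption it runs in polynomial time, and the collapse follows. \qed

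\end{document}
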